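\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\QH}{\mathcal{Q}(H)}
\newcommand{\Fad}{\mathcal{F}^{\mathrm{ad}}_n(H)}
\newcommand{\Fen}{\mathcal{F}^{\mathrm{en}}_n(H)}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\begin{document}

\title[Normalizing almost doubly commuting tuples]
{An Elementary Normalization of Almost Doubly Commuting Fredholm Tuples}
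\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of C.~Li, G.~Li and K.~Wang that
the index is a complete invariant for the path components of almost
doubly commuting Fredholm $n$-tuples. Their reduction to the classical
essentially normal case rests on Kasparov's technical theorem. Here the
reduction is carried out by elementary operator theory, using the
monotonicity of the logarithm and the projection onto an explicit
subspace of $H\oplus H$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec-introduction}

Throughout, $H$ is a complex Hilbert space of countably infinite
dimension, $\BH$ is the algebra of bounded operators on $H$, and
$\K(H)$ is the ideal of compact operators. Let
\[
 q:\BH\longrightarrow\QH=\BH/\K(H)
\]
be the quotient map onto the Calkin algebra. The Fredholm operators
are those $T$ for which $q(T)$ is invertible, and the integer
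\[
 \ind T=\dim\Ker T-\dim\Ker T^*
\]
labels their path components in the norm topology \cite{Atiyah}.

Curto \cite{Curto} extended Fredholm theory to several operators by
means of the Taylor spectrum $\sigma_T$ \cite{Taylor}. Let $n\geq1$,
let $A=(A_1,\ldots,A_n)\in\BH^n$, and put $a_i=q(A_i)$. One calls $A$
\emph{Fredholm} when the $a_i$ commute and $a=(a_1,\ldots,a_n)$ is
Taylor invertible, that is, $0\notin\sigma_T(a)$. One calls $A$
\emph{almost doubly commuting} when $a$ is doubly commuting:
\[
 [a_i,a_j]=[a_i,a_j^*]=0\qquad(i\ne j).
\]
The tuples with both properties form the space $\Fad$, which carries
the norm topology. Its subspace $\Fen$ of \emph{essentially normal}
tuples is defined by requiring every $a_i$ to be normal.

Douglas \cite{Douglas} asked whether Fredholm tuples of equal index
can be deformed into one another, and answered the question for $\Fen$
with the extension theory of Brown, Douglas and Fillmore \cite{BDF}.
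A full proof appears in \cite[Theorem 7]{Curto}. For $\Fad$, Curto
\cite[Theorem 9]{Curto} treated pairs with a semi-Fredholm coordinate.
The problem for all of $\Fad$ was settled recently by C.~Li, G.~Li and
K.~Wang \cite{LLW}. The purpose of this article is to give a simpler
proof of their two main results.

\begin{theorem}[{\cite[Theorem 1.1]{LLW}}]\label{thm-components}
Two tuples $A,B\in\Fad$ lie in the same path component of $\Fad$ if
and only if $\ind A=\ind B$. The index takes every integer value, and
so defines a bijection
\[
 \pi_0(\Fad)\longrightarrow\Z.
\]
\end{theorem}

The second result is the step that reduces the first to the
essentially normal case.

\begin{theorem}[{\cite[Theorem 1.2]{LLW}}]\label{thm-normalization}
Given $A\in\Fad$, one can find $C\in\Fen$ and $\eta>0$ with the
following properties:
\begin{enumerate}[(1)]
\item $\sum_{i=1}^n|q(C_i)|=1$;
\item the segment $A(t)=(1-t)A+tC$, $0\leq t\leq1$, stays in $\Fad$;
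\item $\sum_{i=1}^nX_i(t)\geq\eta1$ whenever $0\leq t\leq1$ and each
$X_i(t)$ is one of $q(A_i(t)^*A_i(t))$ and $q(A_i(t)A_i(t)^*)$.
\end{enumerate}
\end{theorem}

We keep the plan of \cite{LLW}, which is to multiply the polar parts
of the $a_i$ by commuting weights that annihilate spectral cutoffs of
$|a_i|$ and $|a_i^*|$. The difficulty is to make the weights commute
with the coordinates. In \cite{LLW} this is done by quoting Kasparov's
technical theorem \cite{Kasparov}, extending it to finite families of
ideals, and computing the ideals generated by the cutoffs. The proofs
of the technical theorem by Higson \cite{Higson} and by Farah and Hart
\cite{FarahHart} depend in turn on quasicentral approximate units.

The present argument needs none of these tools. We write down two
positive operators $T$ and $K$ and project $H\oplus H$ onto
\[
 \{(\xi,\zeta):T\xi=K\zeta\}.
\]
A corner of this projection has the required commutation and
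annihilation properties. The construction applies directly to the
cutoffs, so the ideals they generate do not appear. The operator
estimates of \cite{LLW} for the endpoint and the segment are then
replaced by the polar decomposition of an invertible operator in an
irreducible representation. As in \cite{LLW}, we quote Curto's
criterion for Taylor invertibility and, in the last step, the
Douglas--Curto theorem on $\Fen$. No result of \cite{LLW} is used.

Section~\ref{sec-koszul} fixes the notation for Koszul operators and
the index. Section~\ref{sec-separation} constructs the projection, and
Section~\ref{sec-normalization} uses it to normalize a tuple in $\QH$.
The two theorems are deduced in Section~\ref{sec-classification}.


\section{The Koszul operator and the index}\label{sec-koszul}

The material of this section is due to Curto \cite{Curto}.
The exterior algebra $\Lambda^\bullet\C^n$ has a standard orthonormal
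basis indexed by the sets $I\subseteq\{1,\ldots,n\}$. Let
$\varepsilon_i$ be exterior multiplication by the $i$th basis vector
of $\C^n$. The Koszul operator of an $n$-tuple $b$ in a unital
$C^*$-algebra $\cA$ is
\[
 D_b=\sum_{i=1}^n
 \bigl(b_i\otimes\varepsilon_i^*+b_i^*\otimes\varepsilon_i\bigr)
 \in M_{2^n}(\cA).
\]
A commuting tuple $b$ is Taylor invertible exactly when $D_b$ is
invertible \cite{Curto,CurtoPermanence}. If $b$ is doubly commuting,
the relations $\varepsilon_i\varepsilon_j+\varepsilon_j\varepsilon_i=0$
and $\varepsilon_i^*\varepsilon_j+\varepsilon_j\varepsilon_i^*
=\delta_{ij}1$ show that $D_b^2$ is the diagonal matrix with entries
\[
 L_I(b)=\sum_{i\in I}b_i^*b_i+\sum_{i\notin I}b_ib_i^*.
\]
This gives the criterion that we shall use.

\begin{proposition}[{\cite[Corollary 3.7]{Curto}}]\label{prop-criterion}
A doubly commuting tuple $b$ is Taylor invertible if and only if, for
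some $\gamma>0$, one has $L_I(b)\geq\gamma1$ for all $I$.
\end{proposition}

For $A\in\Fad$, the self-adjoint Fredholm operator $D_A$ on
$H\otimes\Lambda^\bullet\C^n$ exchanges odd and even degrees. By
definition, $\ind A$ is the index of its part from odd to even degrees.
That part depends continuously on $A$, so $\ind A$ is constant on each
path component of $\Fad$.


\section{Separation by a corner of a projection}\label{sec-separation}

We use two standard facts about operators on $H$. The first is
Douglas's factorization lemma \cite{DouglasLemma}: if $XX^*\leq TT^*$,
then $X\in T\BH$. The second is that $R\leq R'$ implies
$\log R\leq\log R'$ for positive invertible $R,R'$. This holds because
inversion reverses order and
$\log s=\int_0^\infty\bigl((1+r)^{-1}-(s+r)^{-1}\bigr)\,dr$.

Condition~(2) in the next lemma says, formally, that $[U,T^{-1}]$ is
bounded. Compact operators with this property are familiar from the
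work of Baaj and Julg \cite{BaajJulg}. The geometric series in the
proof is borrowed from the usual construction of quasi-invariant
measures.

\begin{lemma}\label{lem-logarithm}
Let $\cU$ be a nonempty finite set of unitaries on $H$, closed under
adjoints, and let $\cD=C^*(q(\cU))$. For each $X\in\BH$ there is a
positive $T\in\BH$ such that
\begin{enumerate}[(1)]
\item $X\in T\BH$;
\item $[U,T]\in T\BH T$ for all $U\in\cU$;
\item $q(T)y=0$ for every $y\in\QH$ with $q(X)^*\cD y=0$.
\end{enumerate}
In particular, taking $y=1$, the operator $T$ is compact if $X$ is.
\end{lemma}

\begin{proof}
We may scale $X$ so that $\|X\|\leq1/2$. With $m=|\cU|$, put
\[
 \Phi(Z)=\frac1{2m}\sum_{U\in\cU}UZU^*,\qquad
 R=\sum_{k=0}^\infty\Phi^k(XX^*),\qquad T=\varphi(R),
\]
where $\varphi$ is the continuous function on $[0,1)$ given by
$\varphi(0)=0$ and $\varphi(s)=-1/\log s$. Since $\|\Phi\|\leq1/2$,
the series converges in norm and $\|R\|\leq1/2$.

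On $(0,1)$ we have $\sqrt s\,|\log s|\leq1$. Hence
$XX^*\leq R\leq T^2$, which gives~(1). If $q(X)^*\cD y=0$, then
$q(\Phi^k(XX^*))y=0$ for all $k$, so $q(R)y=0$. Since $\varphi(0)=0$,
this gives~(3).

For~(2), note that $\Phi(R)=R-XX^*\leq R$. Thus
$U(R+r1)U^*\leq2m(R+r1)$ for $U\in\cU$ and $0<r<1/2$, and the
invertible operator $N_r=\log(R+r1)$ satisfies
\[
 UN_rU^*-N_r\leq\log(2m)1.
\]
The same inequality for $U^*$, conjugated by $U$, bounds the left side
below by $-\log(2m)1$. Therefore $\|[U,N_r]\|\leq\log(2m)$. For
$T_r=\varphi(R+r1)=-N_r^{-1}$ we have
\[
 [U,T_r]=T_r[U,N_r]T_r.
\]
As $r\to0$, the operators $T_r$ tend to $T$ in norm, and the bounded
family $[U,N_r]$ has a cluster point $W$ in the weak operator
topology. Hence $[U,T]=TWT$.
\end{proof}

The statement of the following lemma is known. It is a case of
Kasparov's technical theorem, in essentially the form that Kirchberg
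\cite{Kirchberg} calls the $\sigma$-sub-Stonean property; see
\cite{FarahHart}. We know of no earlier source for the proof.

\begin{lemma}\label{lem-separation}
Let $\cD$ be a finitely generated unital $C^*$-subalgebra of $\QH$,
and let $x,y\in\QH$ satisfy $x^*\cD y=0$. Then some positive
contraction $e\in\QH$ commutes with $\cD$ and satisfies
\[
 ex=0,\qquad ey=y.
\]
\end{lemma}

\begin{proof}
Take finitely many self-adjoint contractions $S_j\in\BH$ whose images
generate $\cD$, and let $\cU$ consist of the unitaries
$\exp(\pm\mathrm iS_j)$. Then $\cD=C^*(q(\cU))$. Lift $x,y$ to
$X,Y\in\BH$, and let $T$ be the operator that
Lemma~\ref{lem-logarithm} assigns to $X$. By property~(3), $TY$ is
compact, so by polar decomposition it is a product of two compact
operators. Applying Lemma~\ref{lem-logarithm} to the left factor, we
obtain
\[
 TY=KZ,
\]
where $K$ and $Z$ are compact and $[U,K]\in K\BH K$ for all $U\in\cU$.

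Let $P=(P_{ij})_{i,j=1}^2$ be the orthogonal projection onto the
closed subspace
\[
 \cM=\{(\xi,\zeta)\in H\oplus H:T\xi=K\zeta\},
\]
and let $e$ be the positive contraction $q(P_{11})$. Since
$TP_{1j}=KP_{2j}$ for $j=1,2$ and $K$ is compact,
\begin{equation}\label{eq-compact}
 (T\oplus K)P\ \text{ is compact.}
\end{equation}
In particular $P_{11}T=(TP_{11})^*$ is compact, and $X\in T\BH$ gives
$ex=0$. Next, $(Y\xi,Z\xi)\in\cM$ for every $\xi\in H$. Thus
$P_{11}Y+P_{12}Z=Y$, and $ey=y$.

Finally, let $U\in\cU$. There are $W_1,W_2\in\BH$ with
\[
 UT=T(U+W_1T),\qquad UK=K(U+W_2K).
\]
Applying $U$ to the equation $T\xi=K\zeta$ shows that $\cM$ is
invariant under
\[
 (U\oplus U)+(W_1\oplus W_2)(T\oplus K).
\]
By \eqref{eq-compact}, $(1-P)(U\oplus U)P$ is therefore compact.
Replacing $U$ by $U^*$ and taking adjoints, we see that
$P(U\oplus U)(1-P)$ is compact too. Hence $[U\oplus U,P]$ is compact,
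and so is its corner $[U,P_{11}]$. Thus $e$ commutes with $\cD$.
\end{proof}


\section{Normalizing the Calkin coordinates}\label{sec-normalization}

In this section $a=(a_1,\ldots,a_n)$ is the Calkin image of a tuple in
$\Fad$. By Proposition~\ref{prop-criterion}, we can fix
$0<\delta\leq1$ with $L_I(a)\geq n\delta^21$ for all $I$. Set
\[
 f(s)=\max\{\delta-s,0\},\qquad
 x_i=f(|a_i|)+f(|a_i^*|)\in C^*(1,a_i).
\]

\subsection{The weights}

\begin{lemma}\label{lem-weights}
There are positive elements $\alpha_1,\ldots,\alpha_n\in\QH$,
commuting with one another and with all the $a_j$, such that
\[
 \alpha_1+\cdots+\alpha_n=1,\qquad
 \alpha_ix_i=0\quad(1\leq i\leq n).
\]
\end{lemma}

\begin{proof}
The product $x_1\cdots x_n$ is a sum of terms $f(s_1)\cdots f(s_n)$
with $s_i\in\{|a_i|,|a_i^*|\}$. In each term the $s_i$ commute and
$\sum_is_i^2\geq n\delta^21$. Every character of
$C^*(1,s_1,\ldots,s_n)$ is therefore at least $\delta$ on some $s_i$,
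and so vanishes on that term. Thus $x_1\cdots x_n=0$.

We now choose successively positive contractions $e_1,\ldots,e_n$,
commuting with one another and with all the $a_j$, so that
\begin{equation}\label{eq-induction}
 e_kx_k=0,\qquad (1-e_1)\cdots(1-e_k)\,x_{k+1}\cdots x_n=0.
\end{equation}
Suppose that $1\leq k\leq n$ and $e_1,\ldots,e_{k-1}$ have been
chosen. Put
\begin{align*}
 \cD&=C^*(1,a_1,\ldots,a_n,e_1,\ldots,e_{k-1}),\\
 y&=(1-e_1)\cdots(1-e_{k-1})\,x_{k+1}\cdots x_n,
\end{align*}
so that $x_ky=0$. Any word in the generators of $\cD$ and their
adjoints can be rearranged as $vw$, where $w$ involves only
$a_k,a_k^*$ and $v$ involves neither. Then $v$ commutes with $x_k$ and
$w$ commutes with $y$, whence $x_kvwy=vx_kyw=0$. Thus $x_k\cD y=0$,
and Lemma~\ref{lem-separation} gives a positive contraction $e_k$
commuting with $\cD$ such that $e_kx_k=0$ and $(1-e_k)y=0$. This is
\eqref{eq-induction}.

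Put $\alpha_i=(1-e_1)\cdots(1-e_{i-1})e_i$. Then $\alpha_i\geq0$ and
$\alpha_ix_i=0$, and the sum of the $\alpha_i$ telescopes to
$1-(1-e_1)\cdots(1-e_n)=1$.
\end{proof}

\subsection{The endpoint and the segment}
Since $|a_i|+x_i\geq|a_i|+f(|a_i|)\geq\delta1$, we may define
\[
 c_i=\alpha_ia_i(|a_i|+x_i)^{-1},\qquad
 a_i(t)=(1-t)a_i+tc_i\quad(0\leq t\leq1).
\]
Apart from notation, these are the formulas of \cite[Section 4]{LLW}.

\begin{proposition}\label{prop-segment}
The tuple $a(t)$ is doubly commuting for every $t\in[0,1]$, and
\begin{equation}\label{eq-segment}
 c_i^*c_i=c_ic_i^*=\alpha_i^2,\qquad
 L_I(a(t))\geq\frac{\delta^2}{n}1
\end{equation}
for all $i$, $I$ and $t$.
\end{proposition}

\begin{proof}
The algebras $C^*(1,a_i,\alpha_i)$ commute with one another, and the
$i$th contains $a_i(t)$. This proves double commutation.

It suffices to check \eqref{eq-segment} in each irreducible
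representation $\pi$ of the $C^*$-algebra generated by all the $a_i$
and $\alpha_i$. The weights are central in this algebra, so
$\pi(\alpha_i)=\lambda_i1$ with scalars $\lambda_i\geq0$ of sum $1$.

If $\lambda_i=0$, then $\pi(c_i)=0$. If $\lambda_i>0$, then
$\pi(x_i)=0$, so both positive summands of $\pi(x_i)$ vanish. For
$b=\pi(a_i)$ this means that $|b|\geq\delta1$ and $|b^*|\geq\delta1$.
Hence $b$ is invertible, $u=b|b|^{-1}$ is unitary, and
\[
 \pi(c_i)=\lambda_iu,\qquad \pi(a_i(t))=uh,\qquad
 h=(1-t)|b|+t\lambda_i1\geq\delta\lambda_i1.
\]
In both cases $\pi(c_i^*c_i)=\pi(c_ic_i^*)=\lambda_i^21$. The $i$th
summand of $\pi(L_I(a(t)))$ is always positive, and it equals $h^2$ or
$uh^2u^*$ when $\lambda_i>0$. Therefore
\[
 \pi(L_I(a(t)))\geq\delta^2\sum_{i=1}^n\lambda_i^2\,1
 \geq\frac{\delta^2}{n}1.\qedhere
\]
\end{proof}


\section{Proofs of the two theorems}\label{sec-classification}

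\begin{proof}[Proof of Theorem~\ref{thm-normalization}]
Apply Section~\ref{sec-normalization} to the Calkin image of $A$, and
let $C_i\in\BH$ be any lift of $c_i$. The image of $A(t)$ is then
$a(t)$. Propositions~\ref{prop-segment} and~\ref{prop-criterion}
give (2) and (3), with $\eta=\delta^2/n$. By \eqref{eq-segment}, each
$c_i$ is normal with $|c_i|=\alpha_i$. Hence $C=A(1)$ belongs to
$\Fen$ and satisfies~(1).
\end{proof}

It remains to combine this with the classical result for essentially
normal tuples.

\begin{theorem}[{Douglas \cite{Douglas}; Curto
\cite[Theorem 7]{Curto}}]\label{thm-douglas-curto}
Any two tuples of equal index in $\Fen$ belong to the same path
component of $\Fen$.
\end{theorem}

\begin{proof}[Proof of the first assertion of
Theorem~\ref{thm-components}]
Tuples in one path component have equal index by
Section~\ref{sec-koszul}. Now let $\ind A=\ind B$. By
Theorem~\ref{thm-normalization}, the components of $A$ and $B$ each
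contain a tuple from $\Fen$. These two tuples have equal index, so the
components coincide by Theorem~\ref{thm-douglas-curto}.
\end{proof}

The remaining assertion is Curto's \cite[Theorem 3]{Curto}. Like him,
we verify it with shifts.

\begin{proposition}\label{prop-integers}
Each $k\in\Z$ is the index of a tuple in $\Fad$.
\end{proposition}

\begin{proof}
Identify $H$ with $(\ell^2)^{\otimes n}$, and let $S$ be the
unilateral shift on $\ell^2$. Put $V_1=(S^*)^k$ if $k\geq0$ and
$V_1=S^{|k|}$ if $k<0$, and put $V_i=S$ for $i\geq2$. Let $A_i$ act as
$V_i$ in the $i$th tensor factor. The tuple $A$ is doubly commuting.
Each $L_I(A)$ is a sum of commuting projections, so it has integer
spectrum, and its kernel is $E_1\otimes\cdots\otimes E_n$, where
\[
 E_i=\Ker V_i\quad(i\in I),\qquad E_i=\Ker V_i^*\quad(i\notin I).
\]
This kernel is finite dimensional. Hence $q(L_I(A))\geq1$, and
$A\in\Fad$. The dimension of the kernel is $\dim\Ker V_1$ for
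$I=\{1\}$, is $\dim\Ker V_1^*$ for $I=\varnothing$, and is zero for
all other $I$. Since $\Ker D_A=\Ker D_A^2$, we conclude that
\[
 \ind A=\dim\Ker V_1-\dim\Ker V_1^*=k.\qedhere
\]
\end{proof}

Theorem~\ref{thm-components} is now proved in full.


\end{document}
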